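# The gluing law for the eta-invariant without product structure

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Generalities. 3. The expansion theorem and the gluing law. 4. Proofs.

## 1. Introduction

The $\eta$-invariant of a self-adjoint elliptic operator $D$ on a closed manifold $M$ is not the integral of a local density, and yet it can be computed by cutting $M$ into pieces. Let $M^{\rm cut}$ arise from cutting along a hypersurface $N$, and put $\xi=\frac12(\eta+\dim\ker)$ and $\tau=e^{2\pi i\xi}$. Suppose that near $N$ the metrics are products and
$$D=\gamma(\partial_x+A),\qquad \gamma^2=-I,\quad \gamma^*=-\gamma,\quad A^*=A,\quad \gamma A=-A\gamma, \tag{1.1}$$
with $\gamma$ and $A$ independent of the normal variable $x$. Then the Atiyah–Patodi–Singer (APS) boundary condition, completed by a unitary map $T$ of $\ker A$, satisfies
$$\tau(D,M^{\rm cut},T)=\det(-T)\,\tau(D,M). \tag{1.2}$$
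This is the gluing law of Brüning and Lesch [BL, Thm. 3.10]. Kirk and Lesch [KL] lifted it from $\mathbb R/\mathbb Z$ to $\mathbb R$, again under the assumption (1.1).

That assumption is restrictive. It forces $N$ to be totally geodesic, and deforming $D$ to achieve it changes the invariants one wants to compute. We therefore ask what happens when a given operator is cut along an arbitrary two-sided hypersurface.

Our main result, Theorem 3.4, answers this for every self-adjoint elliptic differential operator of first order and every self-adjoint well-posed pseudodifferential boundary condition. Such a condition is described by a unitary operator $U$ on $N$, and the Cauchy data of $D$ by another one, $K$. We prove the identity of real numbers
$$\xi(D_U)-\xi(D)=\frac1{4\pi i}\operatorname{TR}\big[\log(-UK)+\log(-KU)-2\log(-K)\big]+\ell(U). \tag{1.3}$$
Here $\operatorname{TR}$ is a finite part trace and $\ell(U)$ is the integral over $N$ of an explicit local density. We draw three consequences.

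* If $\dim M$ is odd, then $\ell(U)=0$ for every $D$ and every $U$ with a natural reflection symmetry, and $\operatorname{TR}$ is the canonical trace (Theorem 3.7).
* The law (1.2) holds **unchanged, with no product assumption**, for all operators of Dirac type in odd dimensions and for compatible Dirac operators in all dimensions (Theorem 3.9). It fails for some operators of Dirac type in dimension two (Proposition 3.10).
* The pole of $\eta(D_U;s)$ at $0$ is at most simple, and its residue is given by a noncommutative residue on $N$.

Brüning and Lesch expected that a pole at $0$ can occur even within their class of boundary problems. Proposition 3.11 confirms this.

The proof of (1.3) does not deform $D$ or $U$. It follows a regularized trace on $N$ along the imaginary spectral axis, from $0$ to $\infty$. Section 2 collects general facts and discusses earlier work. Section 3 presents the results, and the longer proofs are given in Section 4.

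## 2. Generalities

For a self-adjoint operator $B$ with discrete spectrum let $\eta(B;s)=\sum_{\lambda\ne0}(\operatorname{sgn}\lambda)|\lambda|^{-s}$. As in [BL], $\eta(B)$ is the constant Laurent coefficient at $s=0$. For a self-adjoint elliptic differential operator on a closed manifold, $\eta(B;s)$ is meromorphic in $\mathbb C$ and regular at $0$ ([APS], [G, Sec. 3.8]).

Let $N$ be a closed manifold of dimension $n\ge1$. Let $\Psi^p$ denote the classical pseudodifferential operators of order $p\in\mathbb Z$ on a hermitian bundle over $N$. The Fréchet algebra $\Psi^0$ contains the inverses of its $L^2$-invertible elements, and inversion is continuous. So it is closed under holomorphic functional calculus.

We use the principal logarithm, with $\log(-1)=i\pi$. If $V\in\Psi^0$ is unitary and $I+V$ is elliptic, then $-1$ is at most an isolated eigenvalue of finite multiplicity. Hence $\log V\in\Psi^0$.

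Fix a finite atlas with local frames, a subordinate partition of unity $\varphi_\nu$, and cut-off functions $\psi_\nu$ equal to $1$ near $\operatorname{supp}\varphi_\nu$. If $a^\nu(y,\zeta)$ is the exact left symbol of $\varphi_\nu A\psi_\nu$, put
$$\operatorname{TR}A=(2\pi)^{-n}\sum_\nu\operatorname*{LIM}_{R\to\infty}\iint_{|\zeta|\le R}\operatorname{tr}a^\nu(y,\zeta)\,d\zeta\,dy. \tag{2.1}$$
Here LIM is the constant term in the expansion in powers of $R$ and $\log R$. The functional $\operatorname{TR}$ is continuous on $\Psi^0$ and equals the operator trace on $\Psi^{-n-1}$. In particular, $\operatorname{TR}[A,B]$ depends only on the complete symbols of $A$ and $B$. For a symbol component $c$, given in each chart, write
$$\langle c\rangle=(2\pi)^{-n}\sum_\nu\int\varphi_\nu(y)\int_{|\zeta|=1}\operatorname{tr}c(y,\zeta)\,dS(\zeta)\,dy .$$
The noncommutative residue is $\operatorname{res}A=\langle a_{-n}\rangle$. It vanishes on commutators.

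On complete symbols $\sum a_j$, with $a_j$ homogeneous of degree $j$, the formula
$$(\alpha a)_j(y,\zeta)=(-1)^ja_j(y,-\zeta) \tag{2.2}$$
defines an involutive algebra automorphism which does not depend on coordinates. We call $A$ *even* if $\alpha A=A$, and *odd* if $\alpha A=-A$, modulo smoothing operators.

**Lemma 2.1.** *Let $n$ be even. For odd $A$, $\operatorname{TR}A$ is independent of the choices made. For all $A,B\in\Psi^0$ we have $\operatorname{TR}[\alpha A,\alpha B]=\operatorname{TR}[A,B]$.*

*Proof.* Let $A$ be odd, and let $Q\in\Psi^2$ be even, with positive scalar principal symbol and positive spectrum. By [Gr3, Def. 1.1 and Thm. 1.3], $\operatorname{TR}A$ is the value at $s=0$ of $\operatorname{Tr}(AQ^{-s})$, for any such $Q$. This is the canonical trace, and the first claim follows.

Replacing $Q$ by $B^{-1}QB$ gives $\operatorname{TR}(BAB^{-1})=\operatorname{TR}A$ for invertible even $B\in\Psi^0$. Applying this to $AB$ gives $\operatorname{TR}[A,B]=0$. Adding a constant to $B$ removes the invertibility assumption. Finally, for general $A,B$, the difference $[A,B]-[\alpha A,\alpha B]$ is a sum of commutators of an even with an odd operator. ∎

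The next lemma recovers an $\eta$-invariant from a phase function.

**Lemma 2.2.** *Let $m\in\mathbb N$, $k=m+2$ and $\varepsilon_j=\pm1$. Let $\lambda_j\in\mathbb R\setminus\{0\}$ satisfy $\sum|\lambda_j|^{-p}<\infty$ for $p>m$. Suppose that $\vartheta\in C^\infty(0,\infty)$ satisfies*
$$\vartheta^{(k)}(\mu)=-\frac1\pi\sum_j\varepsilon_j\,\partial_\mu^{k-1}\frac{\lambda_j}{\lambda_j^2+\mu^2}, \tag{2.3}$$
$$\vartheta(\mu)=\sum_{l=0}^{k-1}(c_l+d_l\log\mu)\mu^l+O(\mu^{-1}\log\mu),\qquad\mu\to\infty. \tag{2.4}$$
*Then $\vartheta(0+)$ exists, $\eta(s)=\sum\varepsilon_j(\operatorname{sgn}\lambda_j)|\lambda_j|^{-s}$ extends meromorphically to $\operatorname{Re}s>-1$, and*
$$\tfrac12\eta(s)=-d_0/s+\vartheta(0+)-c_0+O(s).$$

*Proof.* The $j$-th term in (2.3) is bounded by $C(\lambda_j^2+\mu^2)^{-k/2}$. So $\vartheta$ is $C^k$ up to $0$ and $\vartheta^{(k)}$ is integrable. Hence $\vartheta^{(l)}=O(\mu^{k-1-l})$ at infinity for $l<k$.

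Put $P(s)=(s-1)\cdots(s-k+1)$. Integration by parts for $|\operatorname{Re}s|<1$ gives
$$\int_0^\infty\mu^{k-1-s}\partial_\mu^{k-1}\frac{\lambda}{\lambda^2+\mu^2}\,d\mu=\frac{\pi P(s)}{2\cos(\pi s/2)}(\operatorname{sgn}\lambda)|\lambda|^{-s},$$
and this persists for $-1<\operatorname{Re}s<k$ by analyticity. By the bound above we may sum over $j$ when $m<\operatorname{Re}s<k$:
$$\tfrac12\eta(s)=-\frac{\cos(\pi s/2)}{P(s)}\int_0^\infty\mu^{k-1-s}\vartheta^{(k)}(\mu)\,d\mu .$$

Use a cut-off function to write $\vartheta=\vartheta_0+\vartheta_\infty$, where $\vartheta_0$ vanishes near $\infty$ and $\vartheta_\infty$ near $0$. The integral with $\vartheta_0$ is holomorphic for $\operatorname{Re}s<k$ and equals $-P(0)\vartheta(0+)$ at $s=0$.

For $\operatorname{Re}s>k-1$, the integral with $\vartheta_\infty$ equals $sP(s)\int\mu^{-s-1}\vartheta_\infty\,d\mu$. By (2.4) this extends to $\operatorname{Re}s>-1$, and near $0$ it is $P(s)(d_0/s+c_0+O(s))$. ∎

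We turn to earlier work. Gluing laws for Dirac operators are due to Bunke [B], Dai and Freed [DF], Müller [M2] and Wojciechowski [W]. Brüning and Lesch [BL] treated all operators of the form (1.1). They joined the transmission condition to the APS condition by a path along which the model heat kernel is explicit.

Kirk and Lesch [KL] combined that path with the determinant formula of Scott and Wojciechowski [SW]. They obtained real-valued formulas for complementary projections $(P,I-P)$ on the two sides. They also treated general pairs of projections which differ from the spectral ones by smoothing operators. Loya and Park [LP] gave a joint treatment of the $\eta$-invariant and the $\zeta$-determinant. All these gluing theorems assume product structure, and I know of none that does not.

Without product structure, Grubb [Gr1] established trace expansions for well-posed problems. For operators of Dirac type she showed in [Gr2] that the pole of the $\eta$-function at $0$ is at most simple. She also showed that its residue is local and is unchanged by perturbations of the boundary projection of order $-\dim M$. The first coefficients for spectral boundary conditions are computed in [GKP], building on [BG].

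Several ideas used below are borrowed.

* Determining a gluing constant from large-parameter asymptotics is the method of Burghelea, Friedlander and Kappeler [BFK]. Scott [Sc] treated relative $\eta$-invariants in this way when the resolvent difference is of trace class.
* The operator $W$ below is the Weyl function used for shell interactions [BEHL]. Trace identities like (4.5) appear in [BLL].
* Our parameter-dependent symbols are an elementary variant of those in [GS] and [Sei].
* Parity arguments based on (2.2) go back to [KV], [SS] and [Gr3].

## 3. The expansion theorem and the gluing law

Let $M$ be a closed Riemannian manifold of dimension $m=n+1\ge2$. Let $D$ be a formally self-adjoint elliptic differential operator of first order on a hermitian bundle $S\to M$. Let $N$ be a closed two-sided hypersurface, with signed distance function $x$. **Nothing else is assumed.** In particular, $D$ need not be invertible or have the unique continuation property.

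Along $N$, the coefficient $J$ of $\partial_x$ in $D$ is skew-adjoint and invertible. Put $\gamma=J|J|^{-1}$, and let $\Pi^\pm$ project onto $S^\pm=\ker(\gamma\mp i)\subset S|_N$. In (2.1) we use frames adapted to $S^+\oplus S^-$. Then $\operatorname{TR}$ vanishes on operators which are off-diagonal for this splitting.

For $u\in H^1(M^{\rm cut},S)$ define
$$u_\pm=|J|^{1/2}u|_{x=\pm0},\qquad au=\Pi^+u_++\Pi^-u_-,\qquad bu=\Pi^-u_++\Pi^+u_- .$$
With scalar products linear in the first entry, Green's formula reads
$$(Du,v)-(u,Dv)=-(\gamma u_+,v_+)+(\gamma u_-,v_-)=i\big[(bu,bv)-(au,av)\big]. \tag{3.1}$$

Let $R(\lambda)=(D-\lambda)^{-1}$ be the resolvent on $M$. Extend $|J|$ to a collar, and let $\sum_jq_{-1-j}(x,y,\sigma,\zeta,\lambda)$ be the parameter-dependent symbol of $|J|^{1/2}R(\lambda)|J|^{1/2}$ there [Sh, Ch. II]. Each $q_{-1-j}$ is a rational function of $(\sigma,\zeta,\lambda)$, homogeneous of degree $-1-j$. Put
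$$w_{-j}(y,\zeta,\lambda)=\frac1\pi\,{\rm p.v.}\!\int_{\mathbb R}q_{-1-j}(0,y,\sigma,\zeta,\lambda)\,d\sigma. \tag{3.2}$$
The homogeneity of a rational function also holds for the scaling factor $-1$. Therefore
$$w_{-j}(y,-\zeta,-\lambda)=-(-1)^jw_{-j}(y,\zeta,\lambda). \tag{3.3}$$

**Proposition 3.1.** *(i) Let $\lambda\notin\operatorname{spec}D$ and $g\in H^{1/2}(N,S)$. There is a unique $u=G(\lambda)g\in H^1(M^{\rm cut},S)$ with $Du=\lambda u$ and $i(au-bu)=g$. The operators $W(\lambda)g=au+bu$ form a holomorphic family in $\Psi^0$. They satisfy $\partial_\lambda^jW\in\Psi^{-j}$ and $W(\lambda)^*=W(\bar\lambda)$, and $\operatorname{Im}W(\lambda)\ge0$ for $\operatorname{Im}\lambda>0$.*

*(ii) The families $W(\pm i\mu)$, $\mu\ge1$, are classical with parameter, with components $w_{-j}(y,\zeta,\pm i\mu)$.*

*(iii) The contractions*
$$K_\pm(\lambda)=(W(\lambda)\mp i)(W(\lambda)\pm i)^{-1},\qquad\pm\operatorname{Im}\lambda>0,$$
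*extend holomorphically in $\Psi^0$ to a neighbourhood of $0$. There $K_-=K_+^{-1}$, and both are unitary for real $\lambda$. With $K:=K_+(0)$, the boundary values of $H^1$-solutions of $Du=0$ on $M^{\rm cut}$ are characterized by $au=K\,bu$.*

By a *boundary condition* we mean a unitary $U\in\Psi^0$ such that $I-UK$ is elliptic. We let $D_U$ act as $D$ on
$$\{u\in H^1(M^{\rm cut},S)\mid bu=U\,au\}.$$
By (3.1), the Lagrangian subspaces of boundary values are the graphs of unitary maps (cf. [KL, Sec. 2]). Ellipticity of $I-UK$ means that the graph is transversal to the Cauchy data at the level of principal symbols. So these are all the self-adjoint well-posed conditions given by classical pseudodifferential projections. Note that $D_I=D$.

**Proposition 3.2.** *$D_U$ is self-adjoint, and its resolvent lies in the Schatten class $C_p$ for $p>m$. The operators $I-tU^{\pm1}K_\pm(\lambda)$ are invertible for $0\le t\le1$ and $\pm\operatorname{Im}\lambda>0$.*

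Using
$$\log(I-Z)=-\int_0^1Z(I-tZ)^{-1}dt, \tag{3.4}$$
we may therefore define
$$L_\pm(\lambda)=\log(I-U^{\pm1}K_\pm)+\log(I-K_\pm U^{\pm1})-2\log(I-K_\pm),$$
$$\Theta(\mu)=\frac{L_+(i\mu)-L_-(-i\mu)}{4\pi i},\qquad \Theta_U=\frac{\log(-UK)+\log(-KU)-2\log(-K)}{4\pi i}.$$

Insert the complete symbol of $U$ and the series $\sum w_{-j}$ into the definition of $\Theta(\mu)$, and multiply by the Leibniz rule. This gives components $\theta_{-j}(y,\zeta,\mu)$, homogeneous of degree $-j$ in $(\zeta,\mu)$. We shall see that
$$\rho(t)=\langle\theta_{-n}(\cdot,\cdot,t)\rangle$$
is smooth on $[0,\infty)$ and is $O(1/t)$ at infinity. Define
$$\ell(U)=-\lim_{\epsilon\to0}\Big(\int_\epsilon^\infty\rho(t)\frac{dt}t+\rho(0)\log\epsilon\Big). \tag{3.5}$$
In the chosen atlas, this is the integral over $N$ of a local density. The density is determined by a finite jet of the coefficients of $D$ and by the symbol components of $U$ of degree $\ge-n$.

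**Theorem 3.3.** *The function $\vartheta(\mu)=\operatorname{TR}\Theta(\mu)$ has the following properties.*

1. *It satisfies (2.3), where the nonzero eigenvalues of $D_U$ enter with $\varepsilon_j=1$ and those of $D$ with $\varepsilon_j=-1$.*
2. *$\vartheta(0+)=\operatorname{TR}\Theta_U-\frac12(\dim\ker D_U-\dim\ker D)$.*
3. *It has an expansion (2.4) with $c_0=-\ell(U)$ and $d_0=-\rho(0)=-\operatorname{res}\Theta_U$.*

**Theorem 3.4 (Gluing law).** *For every boundary condition $U$, the function $\eta(D_U;s)$ is meromorphic for $\operatorname{Re}s>-1$, with at most a simple pole at $0$. Moreover,*
$$\xi(D_U)-\xi(D)=\operatorname{TR}\Theta_U+\ell(U), \tag{3.6}$$
$$\operatorname*{Res}_{s=0}\eta(D_U;s)=\frac1{\pi i}\operatorname{res}\big[\log(-UK)-\log(-K)\big]. \tag{3.7}$$

*Proof.* Combine Theorem 3.3 with Lemma 2.2. For (3.7), use that $\eta(D;s)$ is regular at $0$ and that $UK$ and $KU$ are conjugate. ∎

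Suppose that $N$ separates $M$ into $M_+$ and $M_-$, lying on the sides $\pm x>0$. Then $K_+(\lambda)$ is off-diagonal. If $U$ is off-diagonal too, then $D_U=D_U^+\oplus D_U^-$ consists of one boundary problem on each piece.

**Proposition 3.5.** *In this case each $\eta(D_U^\pm;s)$ is meromorphic for $\operatorname{Re}s>-1$, with at most a simple pole at $0$. Hence $\xi(D_U)=\xi(D_U^+)+\xi(D_U^-)$ in (3.6).*

As a first application we free the comparison formula of [SW] and [KL] from the product, Dirac and smoothing assumptions.

**Corollary 3.6.** *If two boundary conditions satisfy $U-U'\in\Psi^{-m}$, then*
$$\xi(D_U)-\xi(D_{U'})=\frac1{2\pi i}\operatorname{Tr}\big[\log(-UK)-\log(-U'K)\big].$$

*Proof.* We have $\ell(U)=\ell(U')$. The bracket lies in $\Psi^{-m}$, and conjugation by $K$ turns it into $\log(-KU)-\log(-KU')$. ∎

Next we show that the local term vanishes in three situations. Each comes with an involutive automorphism $\kappa$ of the algebra of complete symbols on $N$.

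* **(I)** $m$ is odd and $D$ is arbitrary. Put $\kappa=\alpha$.
* **(II)** $m$ is even and $D$ is a compatible Dirac operator, that is, the Dirac operator of a Clifford connection. Put $\kappa B=\omega B\omega$, where $\omega$ is the complex volume element. It exists locally up to sign, so no orientation is needed. We use frames in which $\omega$ is constant.
* **(III)** $D$ has the product form (1.1). Put $\kappa B=\gamma B\gamma^{-1}$.

Call $U$ *symmetric* if $\kappa U=U^{-1}$ modulo smoothing operators. For example, in case (I) any local boundary condition is symmetric if it is imposed on both sides. In case (III) the pairs $(P,I-P)$ of [KL] are symmetric, because they correspond to off-diagonal $U$ with $U^2=-I$.

**Theorem 3.7.** *In each of the cases (I)–(III), let $U$ be symmetric. Then $\eta(D_U;s)$ is regular at $0$ and*
$$\xi(D_U)-\xi(D)=\operatorname{TR}\Theta_U. \tag{3.8}$$
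*In case (I), $\Theta_U$ is odd, so $\operatorname{TR}\Theta_U$ is its canonical trace.*

*The Calderón condition $U=-K^{-1}$, which requires the boundary values to be orthogonal to the Cauchy data, is symmetric in all three cases. For it,*
$$\xi(D)=\xi(D_{-K^{-1}})+\frac1{2\pi i}\operatorname{TR}\log(-K).$$

*Proof.* Let $\kappa$ act on parameter-dependent symbols with $\mu$ held fixed. We claim that
$$\kappa W(i\mu)=-W(-i\mu).$$
In case (I) this is (3.3). In case (II) it follows from $\omega D\omega=-D$. In case (III) the reflection $u(x)\mapsto\gamma u(-x)$ anticommutes with $D$ on the collar, and (3.2) is invariant under $\sigma\mapsto-\sigma$.

Consequently $\kappa$ exchanges the symbols of $K_+(i\mu)$ and $K_-(-i\mu)$. For symmetric $U$ it then exchanges those of $L_+(i\mu)$ and $L_-(-i\mu)$. So $\kappa\Theta(\mu)=-\Theta(\mu)$.

In case (I), $n$ is even, so $\theta_{-n}$ is an odd function of $\zeta$. In the other cases $\theta_{-n}$ is conjugate to its negative and has trace zero. Thus $\rho\equiv0$, and Theorems 3.3 and 3.4 give the regularity and (3.8).

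At $\mu=0$ the symbols of $K_+(i\mu)$ and $\Theta(\mu)$ are those of $K$ and $\Theta_U$; see the proof of Theorem 3.3. Hence $\kappa K=K^{-1}$ and $\kappa\Theta_U=-\Theta_U$, which gives the remaining claims. ∎

The following theorem plays the role of the variation formulas in [BL, Thm. 3.5].

**Theorem 3.8.** *Let $U=U_t$ be a smooth path of boundary conditions. Then*
$$\frac d{dt}\operatorname*{Res}_{s=0}\eta(D_{U};s)=\frac1{\pi i}\operatorname{res}(\dot UU^{-1}). \tag{3.9}$$
*If one of (I)–(III) holds and all $U_t$ are symmetric, then $\xi(D_U)\bmod\mathbb Z$ is smooth in $t$, with derivative*
$$\frac1{4\pi i}\operatorname{TR}\big(\dot UU^{-1}+U^{-1}\dot U\big). \tag{3.10}$$

We come to the APS condition. Suppose that $J^2=-I$. A self-adjoint first order differential operator $A$ on $N$ is called *adapted* if it anticommutes with $\gamma$ and if $D$ and $\gamma(\partial_x+A)$ have the same principal symbol at the points of $N$. Every operator of Dirac type admits adapted operators. In case (II), averaging $A$ with $\omega A\omega$ gives one which commutes with $\omega$.

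Let $P_0$ project onto $\ker A$, and let $T$ be a unitary map of $\ker A$. Put
$$U_T=F-TP_0,\qquad F=-i\gamma\operatorname{sgn}A .$$
The equation $bu=U_T\,au$ means
$$P_{>0}(A)u_+=0,\qquad P_{<0}(A)u_-=0,\qquad P_0\,bu=-TP_0\,au .$$
This is exactly the boundary condition in (1.2).

**Theorem 3.9.** *Let $A$ be adapted to $D$. Assume either that $m$ is odd, or that $m$ is even, $D$ is a compatible Dirac operator and $A$ commutes with $\omega$. Then $U_T$ is a symmetric boundary condition, so that (3.8) holds, and*
$$\tau(D_{U_T})=\det(-T)\,\tau(D).$$
*In particular, if $N$ separates and $\ker A=0$, then $\xi(D)\equiv\xi(D^+_{U_T})+\xi(D^-_{U_T})\bmod\mathbb Z$.*

*Proof.* We have $F^*=-F$ and $F^2=-(I-P_0)$. Also $\kappa F=-F$. In case (II) this holds because $\omega$ anticommutes with $\gamma$. In case (I), $A$ is even and $|A|$ is odd, since $-\alpha|A|$ is a square root of the symbol of $A^2$ with positive leading term.

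Let $f$ and $a_1$ be the principal symbols of $F$ and $A$. By (3.2),
$$w_0(y,\zeta,0)=\frac1\pi\,{\rm p.v.}\!\int(i\sigma+a_1)^{-1}\gamma^{-1}d\sigma=\gamma\operatorname{sgn}a_1=if .$$
So $K$ has principal symbol $(f-I)(f+I)^{-1}=f$.

Put $H=\frac\pi2F+\log(-T)P_0$. The unitary path $e^{tH}$, $0\le t\le1$, joins $I$ to $U_T$ and satisfies $\kappa e^{tH}=e^{-tH}$. The principal symbol of $e^{tH}K$ has the eigenvalues $e^{\pm i\pi(1+t)/2}\ne1$. Thus the path consists of symmetric boundary conditions.

Since $F$ is off-diagonal, (3.10) gives
$$\xi(D_{U_T})-\xi(D)\equiv\frac1{2\pi i}\operatorname{TR}H=\frac1{2\pi i}\operatorname{tr}\log(-T)\mod\mathbb Z .\qquad∎$$

In even dimensions compatibility cannot be dropped, and the local term in (3.6) is really present.

**Proposition 3.10.** *On $M=(\mathbb R/2\pi\mathbb Z)^2$ let $N=\{x=0\}$ and $D=\gamma(\partial_x+A)+v$, where $v\in\mathbb R$ and*
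$$\gamma=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad A=-i\begin{pmatrix}0&1\\1&0\end{pmatrix}\partial_y .$$
*For $T=-I$ we have $\xi(D_{U_T})-\xi(D)\equiv\ell(U_T)=(1-2/\pi)\,v\bmod\mathbb Z$.*

We finish with the pole at $0$. If $H\in\Psi^{1-m}$ is self-adjoint, then by (3.9) replacing $U$ by $e^{iH}U$ changes the residue by $\frac1\pi\operatorname{res}H$. So the order $-m$ in Grubb's stability theorem [Gr2] is optimal. A pole can even occur for the APS condition in the product case, as expected in [BL, end of Sec. 3].

**Proposition 3.11.** *Let $B=B_0+c$, where $B_0$ is the flat Dirac operator on $\mathbb C^2$ over $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ and $c\in\mathbb R$. Let $f\in C^\infty[0,1]$ be positive and constant near each end point. On $[0,1]\times\mathbb T^2$, the operator of Dirac type*
$$D=\begin{pmatrix}B&-\partial_x+f\\ \partial_x+f&-B\end{pmatrix}$$
*has the form (1.1) near the boundary, with $\ker A=0$. With the APS condition, its $\eta$-function has residue $-c\,(f(1)-f(0))/\pi^2$ at $0$.*

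This operator is not compatible, so there is no conflict with the regularity theorem for compatible Dirac operators in [M1].

## 4. Proofs

**Proof of Proposition 3.1.** Let $ru=|J|^{1/2}u|_N$ for $u\in H^1(M,S)$, so that $r^*g=|J|^{1/2}g\otimes\delta_N$. For $u\in H^1(M^{\rm cut},S)$, (3.1) shows that the distribution $Du$ on $M$ is the piecewise derivative $\{Du\}$ plus $r^*\gamma(u_+-u_-)$. Moreover $\gamma(u_+-u_-)=i(au-bu)$.

So the solution in (i) can only be $G(\lambda)g=R(\lambda)r^*g$. To see that it lies in $H^1(M^{\rm cut},S)$, choose $v$ in that space with $i(av-bv)=g$. Then $G(\lambda)g=v-R(\lambda)\{(D-\lambda)v\}$.

The operator $G(\lambda)=(rR(\bar\lambda))^*$ is $L^2$-bounded, and
$$2aG=W-i,\qquad 2bG=W+i. \tag{4.1}$$
Inserting two solutions into (3.1) gives
$$W(\lambda)-W(\lambda')^*=2(\lambda-\bar\lambda')\,G(\lambda')^*G(\lambda).$$
Hence $W(\lambda)^*=W(\bar\lambda)$, $\operatorname{Im}W=2(\operatorname{Im}\lambda)G^*G$, and
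$$W'(\lambda)=2rR(\lambda)G(\lambda)=2rR(\lambda)^2r^*. \tag{4.2}$$

In a chart, let $q$ be the full symbol of $|J|^{1/2}R(\lambda)|J|^{1/2}$. For fixed $\lambda$ it has the form
$$q=c(x,y)\frac{\sigma}{1+\sigma^2}+O\Big(\frac{1+|\zeta|}{1+\sigma^2}\Big).$$
Applied to $g\otimes\delta_N$ with $g$ smooth, the first term gives $\frac i2c\,(\operatorname{sgn}x)e^{-|x|}g$, which cancels in $u_++u_-$. The second term gives a function which is continuous across $N$. So $W$ has the full symbol $\frac1\pi{\rm p.v.}\int q|_{x=0}\,d\sigma$.

Integration in $\sigma$ maps symbols of order $-1-j\le-2$ in $(\sigma,\zeta)$ continuously to symbols of order $-j$ in $\zeta$. The same holds with $\mu$ as an additional covariable. Apply this to the remainders in the expansion of $q$, and to the derivatives of (4.2). This proves (ii) and the rest of (i).

For (iii), split off the pole of $R$ at $0$. This gives
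$$W(\lambda)=W_1(\lambda)-\lambda^{-1}CC^*,$$
where $C$ maps some $\mathbb C^p$ injectively into the smooth sections and $W_1$ is holomorphic near $0$. The operator $W_1(0)$ is self-adjoint. Its symbol components are $w_{-j}(y,\zeta,0)$, because the regular part of $R$ at $0$ is a parametrix of $D$.

With $Y=(W_1+i)^{-1}$ we have
$$(W+i)^{-1}=Y+YC(\lambda-C^*YC)^{-1}C^*Y .$$
The matrix $C^*Y(0)C$ has negative definite imaginary part, so it is invertible. Thus $K_+=I-2i(W+i)^{-1}$ is holomorphic at $0$, and so is $K_-(\lambda)=K_+(\bar\lambda)^*$. For small real $\lambda\ne0$ they are unitary and inverse to each other. The assertions on $K_\pm$ follow.

For $f\in H^{1/2}$ put $v_\lambda=2G(W+i)^{-1}f$. This is a meromorphic $H^1$-valued function with $bv_\lambda=f$ and $av_\lambda=K_+(\lambda)f$. By (3.1),
$$2\operatorname{Im}\lambda\,\|v_\lambda\|^2=\|f\|^2-\|K_+(\lambda)f\|^2. \tag{4.3}$$
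For $\lambda=i\mu$ the right side is $O(\mu)$, so $v_\lambda$ has no pole at $0$. Thus $v_0$ solves $Dv_0=0$ with boundary values $(Kf,f)$. Conversely, if $Du=0$, then (3.1) with $v=v_0$ gives $bu=K^*au$. ∎

**Proof of Proposition 3.2.** Let $\operatorname{Im}\lambda>0$ and $V=UK_+(\lambda)$. Since $V$ is a contraction, only $t=1$ needs an argument. The principal symbol of $V$ does not depend on $\lambda$, so $I-V$ is elliptic. It is injective by (4.3). For a contraction, $\ker(I-V^*)=\ker(I-V)$, so $I-V$ is invertible. The lower sign follows by taking adjoints and conjugating with $U$.

Consequently
$$E(\lambda)=(W+i)-U(W-i)$$
is invertible for nonreal $\lambda$. Indeed, it equals $(I-UK_+)(W+i)$ in the upper half plane and $-U(I-U^{-1}K_-)(W-i)$ in the lower one.

By (4.1), $u=Rf+Gg$ satisfies the boundary condition if and only if $Eg=-2(I-U)rRf$. So $D_U-\lambda$ is bijective, and
$$(D_U-\lambda)^{-1}-R(\lambda)=-2\,GE^{-1}(I-U)\,rR. \tag{4.4}$$
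As $D_U$ is symmetric by (3.1), it is self-adjoint. Its resolvent factors through the embedding $H^1\subset L^2$, which lies in $C_p$ for $p>m$. ∎

Since $U$ does not depend on $\mu$, the family $UK_+(i\mu)$ is in general not classical with parameter. We need a larger class.

Call a family $Z(\mu)\in\Psi^p$, defined for large $\mu$, *tame of order $p$* if it is bounded in Hörmander's class $\Psi^p_{1,0}$ and its local symbols $z$ have the following two properties.

* There are components $z_{p-j}(y,\zeta,\mu)$, smooth on $\{\zeta\ne0,\ \mu\ge0\}$ and homogeneous of degree $p-j$ in $(\zeta,\mu)$. They satisfy $|\partial_y^\delta\partial_\zeta^\beta z_{p-j}|\le C|\zeta|^{p-j-|\beta|}$ uniformly in $\mu$.
* For every $l$, the remainder $z-\sum_{j<l}z_{p-j}$ satisfies the estimates of $S^{p-l}_{1,0}$ on $|\zeta|\ge1$, uniformly in $\mu$.

The composition formula holds uniformly on bounded sets of symbols. So products of tame families are tame, with components given by the Leibniz rule. Constant families are tame.

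Call $Z$ *small* if $Z$ is tame of order $0$ and $\mu Z$ is tame of order $1$. The small families form a two-sided ideal in the algebra of tame families of order $0$.

**Lemma 4.1.** *Let $Z$ be small, and let $(I-z_0)^{-1}$ exist and be uniformly bounded. Then $(I-Z)^{-1}$ exists for large $\mu$ and is tame of order $0$. If the hypothesis holds for $tZ$ uniformly in $t\in[0,1]$, then $\log(I-Z)$ is small.*

*Proof.* The usual parametrix recursion, starting from $(I-z_0)^{-1}$, gives components with the required homogeneity and estimates. Asymptotic summation with cut-offs independent of $\mu$ gives a tame $B$ such that $(I-Z)B=I-X$, with $X$ bounded in $\Psi^{-\infty}$. Then
$$(I-Z)(I+BZ)=I-XZ,$$
and $XZ=O(1/\mu)$ in $\Psi^{-\infty}$. So for large $\mu$ there is a right inverse, which differs from $I+BZ$ by a bounded smoothing family. A left inverse is obtained in the same way. The construction is uniform in $t$, and (3.4) gives the last claim. ∎

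**Lemma 4.2.** *Let $Z$ be small, and put $f_j(t)=\langle z_{-j}(\cdot,\cdot,t)\rangle$. Then $f_j$ is smooth on $[0,\infty)$ and is $O(1/t)$ at infinity. The function $\operatorname{TR}Z(\mu)$ has an expansion (2.4) with*
$$d_0=-f_n(0),\qquad c_0=\lim_{\epsilon\to0}\Big(\int_\epsilon^\infty f_n(t)\frac{dt}t+f_n(0)\log\epsilon\Big).$$

*Proof.* The components of $\mu Z$ are $\mu z_{-j}$, which gives the decay of $f_j$. Since $\mu Z$ is tame of order $1$, the region $|\zeta|\le1$ contributes $O(1/\mu)$ to (2.1). So does the remainder $z-\sum_{j\le n+1}z_{-j}=O(\mu^{-1}|\zeta|^{-n-1})$ on $|\zeta|\ge1$.

By homogeneity, the contribution of $z_{-j}$ over $1\le|\zeta|\le R$ is
$$\mu^{n-j}\int_{\mu/R}^{\mu}t^{j-n-1}f_j(t)\,dt .$$
For $j=n+1$ its limit is $O(\mu^{-1}\log\mu)$.

For $j\le n$, replacing the upper limit by $\infty$ causes an error $O(1/\mu)$. Taylor expansion of $f_j$ at $0$ then shows that the constant term in $R$ is
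$$\mu^{n-j}\Big({\rm f.p.}\!\int_0^\infty t^{j-n-1}f_j(t)\,dt-\frac{f_j^{(n-j)}(0)}{(n-j)!}\log\mu\Big)+O(1/\mu),$$
where f.p. is Hadamard's finite part. The term $j=n$ gives $c_0$ and $d_0$. ∎

**Proof of Theorem 3.3.** *Part 1.* Recall that $k=m+2$. Call a holomorphic family $X(\lambda)\in\Psi^0$ *regular* if $\partial^jX\in\Psi^{-j}$ for all $j$, where $\partial=\partial_\lambda$. Products, derivatives and inverses of regular families are regular.

For regular $X,Y$, the operator $\partial^{k-1}[X,Y]$ is a sum of commutators of total order $1-k<-n$. Hence its trace vanishes. It follows that
$$\chi(X)=\operatorname{Tr}\partial^{k-1}(X^{-1}X')$$
satisfies $\chi(XY)=\chi(X)+\chi(Y)$ for invertible regular families. It vanishes on constant families.

From (3.4) we get
$$\partial\log(I-V)=-\int_0^1(I-tV)^{-1}V'(I-tV)^{-1}dt .$$
Since $\int_0^1(I-tV)^{-2}dt=(I-V)^{-1}$, this gives $\partial^k\operatorname{TR}\log(I-V)=\chi(I-V)$. Now $I-K_\pm=\pm2i(W\pm i)^{-1}$. The two factorizations of $E$ therefore give $\frac12\partial^k\operatorname{TR}L_\pm=\chi(E)$.

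Next apply $\partial^{k-1}$ to (4.4). Consider the three factors $G$, $E^{-1}(I-U)$ and $rR$. Each is bounded, and its $j$-th derivative, $j\ge1$, lies in $C_p$ for $p>m/j$. For the outer factors this follows from $\partial^jG=j!R^jG$.

As $k-1>m$, Hölder's inequality shows that each term of the Leibniz expansion is of trace class, and remains so after cyclic permutation. By (4.2) and $E'=(I-U)W'$, the resulting trace is $-\chi(E)$. Thus
$$\tfrac12\,\partial_\lambda^k\operatorname{TR}L_\pm(\lambda)=-(k-1)!\operatorname{Tr}\big[(D_U-\lambda)^{-k}-(D-\lambda)^{-k}\big]. \tag{4.5}$$
An eigenvalue $\lambda_j$ contributes $\varepsilon_j\partial_\lambda^k\log(\lambda_j-\lambda)$ to the right side. Moreover,
$$\frac1{2\pi i}\,\partial_\mu\big[\log(\lambda_j-i\mu)-\log(\lambda_j+i\mu)\big]=-\frac1\pi\frac{\lambda_j}{\lambda_j^2+\mu^2}.$$
This proves (2.3).

*Part 2.* Let $V(\lambda)$ be one of $UK_+$, $K_+U$, $K_+$. It is holomorphic near $0$ and unitary for real $\lambda$, and $I-V(0)$ is elliptic. The operator $4\pi i\,\Theta(\mu)$ is the sum, with weights $1,1,-2$, of the three expressions
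$$\log(I-V(i\mu))-\log(I-V(-i\mu)^{-1}). \tag{4.6}$$
Let $P(\lambda)$ be the Riesz projection onto the eigenvalues of $V(\lambda)$ which tend to $1$ as $\lambda\to0$. It is holomorphic, smoothing and of finite rank. We split each logarithm into its parts on $\ker P$ and on $\operatorname{im}P$.

The parts on $\ker P$ are continuous in $\Psi^0$ at $\mu=0$. For $|z|=1$ and $z\ne1$ we have $\log(1-z)-\log(1-\bar z)=\log(-z)$. So, with $V_0=V(0)(I-P(0))$, these parts contribute the limit
$$\log(I-V_0)-\log(I-V_0^*)=\log(-V(0))-i\pi P(0). \tag{4.7}$$

By Rellich's theorem [Ka, Ch. II, §6], the eigenvalues on $\operatorname{im}P$ are $e^{i\beta_l(\lambda)}$, with $\beta_l$ holomorphic, real on the real axis, and $\beta_l(0)=0$. By (4.3), $\operatorname{Im}\beta_l>0$ for $\operatorname{Im}\lambda>0$. This forces $\beta_l'(0)>0$. Hence
$$1-e^{\pm i\beta_l(\pm i\mu)}=\beta_l'(0)\mu+O(\mu^2),$$
and the finite rank parts contribute $o(1)$ to the trace of (4.6). We obtain
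$$\vartheta(0+)=\operatorname{TR}\Theta_U-\tfrac h2,\qquad h=\dim\ker(I-UK)-\dim\ker(I-K).$$
The same splitting shows that $\frac12\operatorname{TR}L_+(\lambda)-h\log\lambda$ extends holomorphically to $0$. Comparing the poles at $0$ in (4.5) gives $h=\dim\ker D_U-\dim\ker D$.

*Part 3.* Let $d(\sigma,\zeta)$ be the hermitian principal symbol of $D$ at a point of $N$. For $\mu>0$, (3.2) gives
$$\operatorname{Im}w_0(y,\zeta,i\mu)=\frac1\pi|J|^{1/2}\int\mu\,(d^2+\mu^2)^{-1}d\sigma\;|J|^{1/2}>0 .$$
Since $d(\sigma,0)=iJ\sigma$, it also gives $w_0(y,0,\pm i\mu)=\pm i$.

Therefore $w_0\mp i$ and its $y$-derivatives are $O(|\zeta|/\mu)$. For $j+|\beta|\ge1$ we have
$$|\partial_y^\delta\partial_\zeta^\beta w_{-j}|\le C|(\zeta,\mu)|^{-j-|\beta|}\le C\mu^{-1}|\zeta|^{1-j-|\beta|}.$$
By Proposition 3.1(ii) the remainders obey the corresponding estimates. So $W(\pm i\mu)\mp i$ is small. Lemma 4.1, with $Z=\pm\frac i2(W\mp i)$, shows that $(W\pm i)^{-1}$ is tame. Hence $K_\pm(\pm i\mu)$ is small, and so are its products with $U^{\pm1}$.

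Let $u_0$ and $k_0$ be the leading components of $U$ and $K_+(i\mu)$. Their product $u_0(y,e)\,k_0(y,se,\mu)$ is continuous on the compact set
$$y\in N,\qquad|e|=1,\qquad s,\mu\ge0,\qquad s^2+\mu^2=1 .$$
For $\mu>0$ it is a strict contraction. For $\mu=0$ it is unitary and does not have the eigenvalue $1$, because $I-UK$ is elliptic. So $(I-tu_0k_0)^{-1}$ is uniformly bounded for $0\le t\le1$. The other terms of $L_\pm$ are treated in the same way.

By Lemma 4.1, $\Theta(\mu)$ is small. Lemma 4.2 now gives the expansion, with $c_0=-\ell(U)$ and $d_0=-\rho(0)$.

Finally, setting $\mu=0$ in the components commutes with Leibniz products, with inversion, and with the integral (3.4). It turns the components of $W(\pm i\mu)$ into those of $W_1(0)$, and hence those of $V(i\mu)$ into those of $V_0$. By (4.7), the $\theta_{-j}(y,\zeta,0)$ are the components of $\Theta_U$. Thus $\rho(0)=\operatorname{res}\Theta_U$. ∎

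**Proof of Proposition 3.5.** For $\operatorname{Im}\lambda>0$, the proofs of (4.4) and (4.5) used only that $I-tUK_+$ is invertible for $0\le t\le1$. So they apply with $U$ replaced by $0$. They also apply with $U$ replaced by $U\Pi^+$, since $U\Pi^+K_+=UK_+\Pi^-$ is a diagonal block of $UK_+$.

These two realizations agree on $M_-$. On $M_+$ they are $D_U^+$ and the realization $D_0^+$ with the local condition $\Pi^-u_+=0$. Subtracting the two identities gives
$$(k-1)!\operatorname{Tr}\big[(D_U^+-\lambda)^{-k}-(D_0^+-\lambda)^{-k}\big]=-\partial_\lambda^k\operatorname{TR}\big[\log(I-UK_+)\Pi^-\big].$$

The problem $D_0^+$ is elliptic with parameter along $\lambda=i\mu$. Indeed, on decaying solutions of the model equation, (4.1) identifies $b$ with the invertible matrix $\frac12(w_0+i)$. By Seeley's expansion for such local problems [Se],
$$\operatorname{Tr}(D_0^+-i\mu)^{-k}\sim\sum_{j\ge0}e_j\,\mu^{m-k-j}.$$

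Together with Lemma 4.2, this shows that $\sum\partial_\mu^k\log(\lambda_j-i\mu)$, summed over the spectrum of $D_U^+$, has a $k$-fold primitive $\Phi$ with an expansion (2.4). Apply Lemma 2.2 to $\frac1\pi\operatorname{Im}\Phi$. The claim for $D_U^-$ then follows from Theorem 3.4. ∎

**Proof of Theorem 3.8.** Put $V_1=-UK$ and $V_2=(-KU)^{-1}$, and fix $t_0$. Choose $\epsilon>0$ so that the arc $|\arg z-\pi|\le\epsilon$ of the unit circle meets the spectra of $V_1(t_0)$ and $V_2(t_0)$ at most in $-1$. Let $\log_\pm$ be the branches with argument in $(-\pi\pm\epsilon,\pi\pm\epsilon)$.

For $V=V_1,V_2$ and $t$ near $t_0$, the family $\log_+V$ is smooth in $\Psi^0$. Differentiating the Cauchy integral, with the same contour for both operators, gives
$$\frac d{dt}\log_+V=\dot VV^{-1}+\frac1{2\pi i}\oint\log_+z\,\big[(z-V)^{-1},\,\dot V(z-V)^{-1}\big]\,dz. \tag{4.8}$$
The residue vanishes on commutators and on operators of finite rank. So (3.7) implies (3.9).

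Now let all $U_t$ be symmetric. In the first two terms of $\Theta_U$, replace $\log$ by $\log_+$. Since $UK$ and $KU$ are unitarily equivalent, this changes $\operatorname{TR}\Theta_U$ by an integer. Further, $\log_+(-KU)=-\log_-V_2$, and $\log_+V_2-\log_-V_2$ is $2\pi i$ times a projection of constant finite rank. By (3.8), near $t_0$,
$$\xi(D_U)\equiv\frac1{4\pi i}\operatorname{TR}(\log_+V_1-\log_+V_2)+{\rm const}\mod\mathbb Z .$$

We claim that $\operatorname{TR}[\kappa X,\kappa Y]=\operatorname{TR}[X,Y]$ for $X,Y\in\Psi^0$. In case (I) this is Lemma 2.1. In the other cases we may assume that the kernels of $X$ and $Y$ are supported close to the diagonal. On such operators $\kappa$ is well defined and multiplicative. It preserves $\operatorname{TR}$, because in our frames it is conjugation by a constant matrix.

Since $\kappa V_1=V_2$, the contour integrals in (4.8) for $V_1$ and $V_2$ have the same $\operatorname{TR}$. Finally, $\dot V_1V_1^{-1}=\dot UU^{-1}$ and $\dot V_2V_2^{-1}=-U^{-1}\dot U$. This gives (3.10). ∎

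**Proof of Proposition 3.10.** We use the standard coordinate and frame. All operators on $N$ are then Fourier multipliers.

On every Fourier mode $\det U_T=1$, so the matrix trace of $\Theta_{U_T}$ is an integer. It tends to $0$ for large modes, because $K$ and $U_T$ both have the principal symbol $f$, with eigenvalues $\pm i$. Hence $\operatorname{TR}\Theta_{U_T}\in\mathbb Z$.

Put $z=\lambda-v$ and $\varrho=(\zeta^2-z^2)^{1/2}$, with $\operatorname{Re}\varrho>0$. By (3.2), the symbol of $W$ is $(i|\zeta|f+z)/\varrho$. Evaluating on the two eigenspaces of $f$, we find that the symbol of
$$(I-U_TK_+)(I-K_+)^{-1}=E/2i$$
has determinant $1+|\zeta|/\varrho$. So the trace of the symbol of $\Theta(\mu)$ is
$$\frac1\pi\operatorname{Im}\log\Big(1+|\zeta|\big(\zeta^2+(\mu+iv)^2\big)^{-1/2}\Big).$$
Its part of degree $-1$ is the term linear in $v$. Thus $\rho(t)=\frac{2v}\pi\,\partial_t\log\big(1+(1+t^2)^{-1/2}\big)$. Substituting $t=\tan\phi$ in (3.5) gives
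$$\ell(U_T)=\frac{2v}\pi\int_0^{\pi/2}\frac{\cos\phi}{1+\cos\phi}\,d\phi=\Big(1-\frac2\pi\Big)v .\qquad∎$$

**Proof of Proposition 3.11.** On each eigenspace of $B$, the operator is the one-dimensional soliton model reviewed in [NS]. It has the form $\gamma(\partial_x+A)$ with
$$\gamma=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad A=\begin{pmatrix}f&-B\\-B&-f\end{pmatrix},\qquad A^2=f^2+B^2>0 .$$
For the APS condition in the product case, the expansion of $\operatorname{Tr}(De^{-tD^2})$ consists only of the integrals of the interior densities [BL, Thm. 3.4 and the discussion following it].

The operator $D^2$ is diagonal, with entries $B^2-\partial_x^2+f^2\mp f'$. So the interior density, integrated over $\mathbb T^2$, is
$$\operatorname{Tr}(Be^{-tB^2})\,(4\pi t)^{-1/2}\big(2tf'(x)+O(t^2)\big).$$
By Poisson summation,
$$\operatorname{Tr}(Be^{-tB^2})\sim\frac1{2\pi}\int_{\mathbb R}|p|\,(p+c)\,e^{-t(p+c)^2}dp=-\frac c{2\pi t}+O(1).$$
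The coefficient of $t^{-1/2}$ in $\operatorname{Tr}(De^{-tD^2})$ is therefore $-c\,(f(1)-f(0))/(2\pi^{3/2})$. The residue is $2/\sqrt\pi$ times this number. ∎
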